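\documentclass{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\mb}[1]{{\boldsymbol #1}}
\newcommand{\ba}{\mb{a}}
\newcommand{\bb}{\mb{b}}
\newcommand{\be}{\mb{e}}
\newcommand{\bu}{\mb{u}}
\newcommand{\bv}{\mb{v}}
\newcommand{\bw}{\mb{w}}
\newcommand{\bx}{\mb{x}}
\newcommand{\by}{\mb{y}}
\newcommand{\bz}{\mb{z}}
\newcommand{\bA}{\mb{A}}
\newcommand{\bB}{\mb{B}}
\newcommand{\bC}{\mb{C}}
\newcommand{\bD}{\mb{D}}
\newcommand{\bG}{\mb{G}}
\newcommand{\bH}{\mb{H}}
\newcommand{\bI}{\mb{I}}
\newcommand{\bJ}{\mb{J}}
\newcommand{\bK}{\mb{K}}
\newcommand{\bP}{\mb{P}}
\newcommand{\bU}{\mb{U}}
\newcommand{\bPi}{\mb{\Pi}}
\newcommand{\score}{\mb{\Delta}}
\newcommand{\zero}{\mb{0}}
\newcommand{\alf}{\mb{\alpha}}
\newcommand{\half}{\widehat{\alf}}
\newcommand{\hx}{\widehat{\bx}}
\newcommand{\Hz}{\bH_{\alf_0}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
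\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Ra}[1]{\mathcal{R}(#1)}
\newcommand{\Nul}[1]{\mathcal{N}(#1)}
\newcommand{\pinv}{\dagger}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spark}{spark}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Short Proof of the Cram\'er--Rao Bound\\ for Sparse Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper aims to derive the Cram\'er--Rao bound (CRB) for sparse estimation, due to Ben-Haim and Eldar, by elementary means. Existing derivations go through a constrained CRB for singular information matrices, or through a reproducing kernel Hilbert space. We instead regress the estimator on the measurement noise. Since the noise is white, this requires no matrix inversion, and the resulting coefficient matrix both determines the bias gradient and bounds the covariance. The condition for the existence of a finite-variance estimator can then be read off by inspection, and the CRB reduces to the fact that an orthogonal projector is dominated by the identity. The proof covers arbitrary bias, arbitrary measurement matrices, and both maximal and non-maximal support, and it assumes no regularity beyond finite variance. The same device yields the bound for denoising and deblurring, as well as the general constrained CRB with its equality condition.
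\end{abstract}

\section{Introduction}

Techniques for recovering a sparse vector from noisy measurements are commonly judged against the oracle estimator, which is told the locations of the nonzero entries \cite{candes07}. Ben-Haim and Eldar \cite{sparse} explained this practice by computing the Cram\'er--Rao bound (CRB) for a deterministic vector having at most $s$ nonzero entries. When exactly $s$ entries are nonzero, the unbiased bound is the mean-squared error (MSE) of the oracle. When fewer are nonzero, the bound is that of the unconstrained problem, and a finite-variance estimator can exist only if its bias gradient satisfies a null space condition. Our purpose is to give a simpler proof of this result, \cite[Theorem~2]{sparse}, in its full generality.

The original derivation draws on the theory of the constrained CRB \cite{gorman90,marzetta93,stoica98}. The Fisher information matrix (FIM) is singular whenever there are more unknowns than measurements, so a version of the theory allowing singular matrices is imported from \cite{singular}. That version comes with a condition on column spaces, of the type studied in \cite{stoica01}, which must be examined for each kind of support and then converted into the null space condition.

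Other derivations have since appeared. The constrained CRB was obtained by norm minimization in \cite{shi11}, under a nonsingularity assumption. Jung et al.\ \cite{jung14} recovered the sparse CRB, along with tighter bounds, by projections in a reproducing kernel Hilbert space. The most direct general treatment known to us is that of Do and Lozano \cite{do26}. It applies to any constraint set, and obtains both the bound and the column space condition from a generalized Schur complement lemma.

The need for such a lemma arises from correlating the estimator with the score, whose covariance may be singular. We correlate it with the noise instead. For the model $\by=\bH\alf_0+\bw$, this produces a single matrix $\bK$ such that the mean of the estimator has gradient $\bK\bH$ and its covariance is at least $\sigma^2\bK\bK^T$. The first property contains the null space condition. The second becomes the CRB when a projector is inserted between $\bK$ and $\bK^T$.

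The ingredients of this argument are classical. Splitting a function of a Gaussian vector into a linear part and an uncorrelated remainder is known as the Bussgang decomposition \cite{bussgang52}. The gradient formula is a form of Stein's identity \cite{stein81}, and the covariance inequality is the information inequality for a Gaussian mean (see also \cite{cacoullos82}). The projector step is the usual proof of the Gauss--Markov theorem \cite{rao73}; a similar step is used in \cite{do26} to compare the constrained and unconstrained bounds for a nonsingular FIM\@. The view of the CRB as an orthogonal projection is also well established \cite{rao73,lenstra05}. Our contribution is to arrange these steps so that singular matrices need no separate treatment. None of the cited results is assumed in the proofs.

Section~\ref{se:setting} recalls the sparse setting. Section~\ref{se:linear} contains the entire argument, which is specialized to sparse problems in Section~\ref{se:bounds} and carried over to general statistical models in Section~\ref{se:general}. We compare it with earlier proofs in Section~\ref{se:discuss}.

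Vectors and matrices are set in boldface, and $\be_i$ is the $i$th standard basis vector. We write $\|\bv\|$ for the Euclidean norm, $\supp(\bv)$ for the set of indices at which $\bv$ is nonzero, and $\|\bv\|_0$ for the size of this set. A matrix $\bG$ has column space $\Ra{\bG}$, null space $\Nul{\bG}$, and Moore--Penrose pseudoinverse $\bG^\pinv$. The positive semidefinite order is denoted by $\succeq$. We will use the least-squares formula $\bG(\bG^T\bG)^\pinv\bG^T$ for the orthogonal projector onto $\Ra{\bG}$, which is valid for every $\bG$.

\section{The Sparse Estimation Problem}
\label{se:setting}

In this section, we recall the model and the notion of bias used in \cite{sparse}.

\subsection{The Measurement Model}

A deterministic vector $\alf_0\in\RR^p$ is to be estimated from
\begin{equation}\label{eq:model}
\by=\bH\alf_0+\bw
\end{equation}
where the $m\times p$ matrix $\bH$ is known and $\bw$ is Gaussian with mean zero and covariance $\sigma^2\bI$, $\sigma>0$. The prior information is that
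\begin{equation}\label{eq:T}
\alf_0\in\cT=\{\alf\in\RR^p:\|\alf\|_0\le s\}.
\end{equation}
We denote by $\Hz$ the submatrix of $\bH$ whose columns are indexed by $\supp(\alf_0)$. Identifiability is ensured by the assumption $\spark(\bH)>2s$, which means that any $2s$ or fewer columns of $\bH$ are linearly independent.

\subsection{Specifying the Bias}

An estimator $\half$ is a measurable function of $\by$. Its bias is $\bb(\alf)=E_{\alf}\{\half\}-\alf$, where the subscript indicates the parameter generating the data. Expectations and covariances without a subscript are taken at $\alf_0$, and $\bB$ is the gradient $\partial\bb/\partial\alf$ at $\alf_0$. Thus, the mean of $\half$ has gradient $\bI+\bB$.

Given a constraint set $\cX$, a direction $\bv$ is feasible at $\alf_0$ if $\alf_0+t\bv\in\cX$ for all sufficiently small $|t|$. Let the columns of $\bU$ be an orthonormal basis for the span of the feasible directions. Only the product $\bB\bU$, called the $\cX$-bias gradient, is prescribed. The estimator is $\cX$-unbiased at $\alf_0$ if $\bB\bU=\zero$.

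\section{The Linear Part of an Estimator}
\label{se:linear}

We now show that an estimator is controlled by its correlation with the noise. Sparsity plays no role in this section, and $\bH$ may be any matrix.

\begin{theorem}\label{th:linear}
In the model \eqref{eq:model}, let $\half$ have finite variance at $\alf_0$, and set $\bK=\sigma^{-2}E\{\half\bw^T\}$. Then $\bB$ exists, and
\begin{align}
\bI+\bB&=\bK\bH, \label{eq:factor}\\
\Cov(\half)&=\sigma^2\bK\bK^T+\Cov(\half-\bK\bw). \label{eq:split}
\end{align}
Moreover, for every matrix $\bU$ with $p$ rows,
\begin{equation}\label{eq:bound}
\Cov(\half)\succeq\sigma^2(\bU+\bB\bU)(\bU^T\bH^T\bH\bU)^\pinv(\bU+\bB\bU)^T.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Put $\bu=\bH\bv/\sigma^2$. Taking the ratio of the Gaussian densities at $\alf_0+\bv$ and at $\alf_0$ gives
\begin{align*}
E_{\alf_0+\bv}\{\half\}
&=e^{-\sigma^2\|\bu\|^2/2}\,E\{\half\,e^{\bu^T\bw}\}\\
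&=E\{\half\}+\bK\bH\bv+O(\|\bv\|^2).
\end{align*}
Indeed, for $\|\bu\|\le1$, replacing $e^{\bu^T\bw}$ by $1+\bu^T\bw$ causes an error of at most $\|\bu\|^2E\{\|\half\|\,\|\bw\|^2e^{\|\bw\|}\}$, and this expectation is finite by the Cauchy--Schwarz inequality. This proves \eqref{eq:factor}.

Next, the cross-covariance of $\half$ and $\bK\bw$ is $\sigma^2\bK\bK^T$, and so is the covariance of $\bK\bw$. Expanding $\Cov(\half-\bK\bw)$ therefore gives \eqref{eq:split}.

Finally, let $\bG=\bH\bU$. The projector $\bPi=\bG(\bG^T\bG)^\pinv\bG^T$ satisfies $\bI\succeq\bPi$, so that
\[
\Cov(\half)\succeq\sigma^2\bK\bK^T\succeq\sigma^2(\bK\bG)(\bG^T\bG)^\pinv(\bK\bG)^T.
\]
By \eqref{eq:factor}, $\bK\bG=\bU+\bB\bU$, which yields \eqref{eq:bound}.
\end{IEEEproof}

In words, the affine function $E\{\half\}+\bK(\by-\bH\alf_0)$ has the same bias and bias gradient at $\alf_0$ as $\half$, and its covariance is no larger. The CRB for arbitrary estimators thus reduces to a fact about affine ones.\footnote{For an estimator which has a bias gradient but not a finite covariance, a bound $\Cov(\half)\succeq\bC$ means that $\Var(\ba^T\half)\ge\ba^T\bC\ba$ for all $\ba$. This is trivial when the left side is infinite. Otherwise, it follows from the same proof applied to the scalar $\ba^T\half$, whose mean has gradient $\ba^T(\bI+\bB)$. This remark also applies to Theorems \ref{th:sparse} and~\ref{th:general}.}

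\section{The Bound in Sparse Problems}
\label{se:bounds}

To obtain the sparse bounds of \cite{sparse}, it remains only to substitute the appropriate matrix $\bU$ into Theorem~\ref{th:linear}.

\subsection{Recovering the Coefficient Vector}

If $\|\alf_0\|_0<s$, then every $\be_i$ is feasible for $\cT$, and we take $\bU=\bI$. If $\|\alf_0\|_0=s$, then a small perturbation preserves all $s$ nonzero entries, so the feasible directions are precisely the vectors supported on $\supp(\alf_0)$. In this case the columns of $\bU$ are the vectors $\be_i$ with $i\in\supp(\alf_0)$, and $\bH\bU=\Hz$ has independent columns by the spark assumption. In either case, \eqref{eq:factor} shows that $\bH\bv=\zero$ implies $(\bI+\bB)\bv=\zero$. Together with \eqref{eq:bound}, this proves the main result.

\begin{theorem}[{\cite[Theorem~2]{sparse}}]\label{th:sparse}
Assume \eqref{eq:model}, \eqref{eq:T}, and $\spark(\bH)>2s$. The bias gradient of every finite-variance estimator $\half$ satisfies
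\begin{equation}\label{eq:null}
\Nul{\bH}\subseteq\Nul{\bI+\bB}.
\end{equation}
If $\|\alf_0\|_0<s$, then
\begin{equation}\label{eq:nonmax}
\Cov(\half)\succeq\sigma^2(\bI+\bB)(\bH^T\bH)^\pinv(\bI+\bB)^T
\end{equation}
and if $\|\alf_0\|_0=s$, then
\begin{equation}\label{eq:max}
\Cov(\half)\succeq\sigma^2(\bU+\bB\bU)(\Hz^T\Hz)^{-1}(\bU+\bB\bU)^T.
\end{equation}
\end{theorem}

The inclusion \eqref{eq:null} is asserted in \cite{sparse} for $\|\alf_0\|_0<s$. As the proof shows, it holds at every point, although at maximal support it does not restrict the prescribed product $\bB\bU$.

Consider now the $\cT$-unbiased case. At maximal support, taking the trace of \eqref{eq:max} with $\bB\bU=\zero$ gives
\begin{equation}
E\{\|\half-\alf_0\|^2\}\ge\sigma^2\Tr\big((\Hz^T\Hz)^{-1}\big)
\end{equation}
whose right side is the oracle MSE\@. At non-maximal support, unbiasedness means that $\bK\bH=\bI$, which is impossible unless $\bH$ has full column rank.

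The proof also tells us how far a given estimator is from the bound. By \eqref{eq:split}, the difference between the two sides of \eqref{eq:nonmax} or \eqref{eq:max} is exactly
\begin{equation}\label{eq:gap}
\Cov(\half-\bK\bw)+\sigma^2\bK(\bI-\bPi)\bK^T
\end{equation}
where $\bPi$ projects onto $\Ra{\bH\bU}$. The first term is the cost of nonlinearity. The second is the cost of responding to noise components orthogonal to every feasible change in the measurements.

\subsection{Recovering the Signal}

In denoising and deblurring, one observes $\by=\bA\bx_0+\bw$ and estimates the signal
\begin{equation}\label{eq:S}
\bx_0=\bD\alf_0\in\cS=\{\bD\alf:\|\alf\|_0\le s\}.
\end{equation}
Following \cite{sparse}, we take $\bA$ to have full column rank, and $\bD$ to have full row rank and $\spark(\bD)>2s$. The last condition makes the sparse representation $\alf_0$ unique. Theorem~\ref{th:linear} applies with $\bA$ and $\bx_0$ in place of $\bH$ and $\alf_0$.

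Let $\hx$ be $\cS$-unbiased at $\bx_0$. If $\|\alf_0\|_0<s$, then all columns of $\bD$ are feasible. Since they span the signal space, $\bB=\zero$, and we use \eqref{eq:bound} with $\bU=\bI$. If $\|\alf_0\|_0=s$, then the columns indexed by $\supp(\alf_0)$ are feasible, so the orthogonal projector $\bP$ onto their span satisfies $\bB\bP=\zero$. Using \eqref{eq:bound} with $\bU=\bP$ gives the lower bound $\sigma^2\bP(\bP\bA^T\bA\bP)^\pinv\bP$. The outer factors can be dropped, because the pseudoinverse is symmetric and its column space is $\Ra{\bP\bA^T\bA\bP}\subseteq\Ra{\bP}$. We have thus shown the following.

\begin{theorem}[{\cite[Theorem~3]{sparse}}]\label{th:signal}
Under the above assumptions, every finite-variance $\cS$-unbiased estimator satisfies
\begin{equation}
\Cov(\hx)\succeq
\begin{cases}
\sigma^2(\bA^T\bA)^{-1} & \text{if } \|\alf_0\|_0<s,\\
\sigma^2(\bP\bA^T\bA\bP)^\pinv & \text{if } \|\alf_0\|_0=s.
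\end{cases}
\end{equation}
\end{theorem}

\section{The Bound in General Models}
\label{se:general}

The preceding results did not require the general constrained CRB, \cite[Theorem~1]{sparse}. In this section, we show that it follows from the same argument, once a white vector has been found to play the part of the noise.

Let $\by$ have a density $p(\by;\bx)$ which is differentiable in $\bx\in\RR^n$. Denote by $\score$ the score at $\bx_0$, i.e., the column vector of derivatives of $\log p(\by;\bx)$, and let $\bJ=E\{\score\score^T\}$ be the FIM\@. As in \cite{sparse}, we assume that $\bJ$ is finite and that one may differentiate under the integral sign. Differentiating $\int p\,d\by=1$ and $\int\hx\,p\,d\by=\bx+\bb(\bx)$ then gives
\begin{equation}\label{eq:score}
E\{\score\}=\zero,\qquad E\{\hx\score^T\}=\bI+\bB.
\end{equation}

\begin{theorem}[{\cite{singular}, \cite[Theorem~1]{sparse}}]\label{th:general}
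Let $\bU$ be any matrix with $n$ rows. Every estimator $\hx$ with finite variance at $\bx_0$ satisfies
\begin{gather}
\Ra{\bU(\bU+\bB\bU)^T}\subseteq\Ra{\bU\bU^T\bJ\bU\bU^T}, \label{eq:range}\\
\Cov(\hx)\succeq(\bU+\bB\bU)(\bU^T\bJ\bU)^\pinv(\bU+\bB\bU)^T. \label{eq:general}
\end{gather}
In particular, a value of $\bB\bU$ violating \eqref{eq:range} cannot be realized with finite variance. Equality holds in \eqref{eq:general} if and only if, almost surely,
\begin{equation}\label{eq:equality}
\hx=\bx_0+\bb(\bx_0)+(\bU+\bB\bU)(\bU^T\bJ\bU)^\pinv\bU^T\score.
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let the entries of $\bz$ be an orthonormal basis, in the mean square sense, for the span of the entries of $\bU^T\score$. Then $\bz$ has mean zero and covariance $\bI$, and $\bU^T\score=\bG^T\bz$ almost surely for a matrix $\bG$ of full row rank. (If the span is trivial, $\bz$ is empty and all products involving $\bz$, $\bG$, or $\bK$ below are zero.) Set $\bK=E\{\hx\bz^T\}$. From \eqref{eq:score}, and by the expansion used for \eqref{eq:split},
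\begin{gather*}
\bU+\bB\bU=\bK\bG,\qquad \bU^T\bJ\bU=\bG^T\bG,\\
\Cov(\hx)=\bK\bK^T+\Cov(\hx-\bK\bz).
\end{gather*}
The matrices in \eqref{eq:range} are therefore $(\bU\bG^T)\bK^T$ and $(\bU\bG^T)(\bU\bG^T)^T$. The latter has column space $\Ra{\bU\bG^T}$, which proves the inclusion.

Since $\bG$ has full row rank, $\bG(\bG^T\bG)^\pinv\bG^T=\bI$. Hence the right side of \eqref{eq:general} is $\bK\bK^T$, and the last term of \eqref{eq:equality} is $\bK\bz$. The bound follows, with equality exactly when $\hx-\bK\bz$ is almost surely equal to its mean $\bx_0+\bb(\bx_0)$.
\end{IEEEproof}

\section{Discussion}
\label{se:discuss}

We have derived all three theorems of \cite{sparse} by regressing the estimator on a white random vector. The proof of the main one, Theorem~\ref{th:sparse}, consists of a first-order expansion, the expansion of a square, and the inequality $\bI\succeq\bPi$.

The earlier proofs are not long, so it is worth stating exactly what has been saved. To reach Theorem~\ref{th:sparse} along the lines of \cite{sparse,singular} or \cite{do26}, one needs four things: the identity \eqref{eq:score}; a covariance inequality for singular matrices, together with the necessity of its column space condition; the FIM of the model; and the translation of that condition into \eqref{eq:null}. In our proof, the first becomes \eqref{eq:factor}, and is verified for every finite-variance estimator rather than assumed. The second is replaced by \eqref{eq:split}, which involves no inverse and no side condition. The third and fourth disappear.

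The saving comes from projecting in the space of measurements. In the space of parameters, the analogous inequality $\bJ^\pinv\succeq\bU(\bU^T\bJ\bU)^\pinv\bU^T$ can fail when $\bJ$ is singular. Do and Lozano \cite{do26} give a counterexample, and restore the comparison by a separate theorem which brings in the bias and the column space condition. By contrast, $\bI\succeq\bPi$ holds regardless of the rank of $\bH$.

Finally, \eqref{eq:gap} locates the looseness of the CRB\@. Prescribing only the bias gradient at $\alf_0$ places no restriction on the nonlinear remainder $\half-\bK\bw$. Prescribing the bias throughout $\cT$ can force this remainder to have positive variance, which leaves room for tighter bounds such as those of \cite{jung14}.

\begin{thebibliography}{15}

\bibitem{candes07}
E.~Cand\`es and T.~Tao, ``The Dantzig selector: Statistical estimation when $p$ is much larger than $n$,'' \emph{Ann. Statist.}, vol.~35, no.~6, 2007.

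\bibitem{sparse}
Z.~Ben-Haim and Y.~C. Eldar, ``The Cram\'er--Rao bound for sparse estimation,'' arXiv:0905.4378, 2009. Theorem numbers refer to this text. See also ``The Cram\'er--Rao bound for estimating a sparse parameter vector,'' \emph{IEEE Trans. Signal Process.}, vol.~58, no.~6, 2010.

\bibitem{gorman90}
J.~D. Gorman and A.~O. Hero, ``Lower bounds for parametric estimation with constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~6, 1990.

\bibitem{marzetta93}
T.~L. Marzetta, ``A simple derivation of the constrained multiple parameter Cram\'er--Rao bound,'' \emph{IEEE Trans. Signal Process.}, vol.~41, no.~6, 1993.

\bibitem{stoica98}
P.~Stoica and B.~C. Ng, ``On the Cram\'er--Rao bound under parametric constraints,'' \emph{IEEE Signal Process. Lett.}, vol.~5, no.~7, 1998.

\bibitem{singular}
Z.~Ben-Haim and Y.~C. Eldar, ``On the constrained Cram\'er--Rao bound with a singular Fisher information matrix,'' \emph{IEEE Signal Process. Lett.}, vol.~16, no.~6, 2009.

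\bibitem{stoica01}
P.~Stoica and T.~L. Marzetta, ``Parameter estimation problems with singular information matrices,'' \emph{IEEE Trans. Signal Process.}, vol.~49, no.~1, 2001.

\bibitem{shi11}
Shi Zhiguang et al., ``A new derivation of constrained Cram\'er--Rao bound via norm minimization,'' \emph{IEEE Trans. Signal Process.}, 2011, doi:10.1109/TSP.2010.2104147.

\bibitem{jung14}
A.~Jung, S.~Schmutzhard, F.~Hlawatsch, Z.~Ben-Haim, and Y.~C. Eldar, ``Minimum variance estimation of a sparse vector within the linear Gaussian model: An RKHS approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, 2014.

\bibitem{do26}
H.~Do and A.~Lozano, ``Cramer-Rao bound for arbitrarily constrained sets,'' arXiv:2601.19539, 2026.

\bibitem{bussgang52}
J.~J. Bussgang, ``Crosscorrelation functions of amplitude-distorted Gaussian signals,'' MIT Res. Lab. Electronics, Tech. Rep. 216, 1952.

\bibitem{stein81}
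C.~M. Stein, ``Estimation of the mean of a multivariate normal distribution,'' \emph{Ann. Statist.}, vol.~9, no.~6, 1981.

\bibitem{cacoullos82}
T.~Cacoullos, ``On upper and lower bounds for the variance of a function of a random variable,'' \emph{Ann. Probab.}, vol.~10, no.~3, 1982.

\bibitem{rao73}
C.~R. Rao, \emph{Linear Statistical Inference and Its Applications}, 2nd~ed. New York: Wiley, 1973.

\bibitem{lenstra05}
A.~Lenstra, ``Cram\'er--Rao revisited,'' \emph{Bernoulli}, vol.~11, no.~2, 2005.

\end{thebibliography}

\end{document}
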